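\documentclass{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Oh}{O(\hbar^\infty)}

\begin{document}

\title{Dynamical localization in the semiclassical kicked rotator: failure of the Brody law and of the scaling of the localization measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the $N$-level kicked rotator as the kick strength $k$ tends to infinity at fixed classical parameter $K$. Numerical work at $K\ge7$ supports a Brody law for the level spacings and a scaling law for the entropy localization length. We prove that neither is a limit law at $K=7$, or for an open dense set of large $K$. For the model on the torus, averaged over a fixed short range of $k$, the cumulative spacing distribution satisfies $W(s)\ge cs$ at every fixed relative localization length. This excludes every positive repulsion exponent. For all periods and large $N$, the entropy localization length exceeds every power of $k$, whereas the scaling law bounds it by a multiple of $k^2$. Both effects come from accelerator islands, and nothing is assumed about the chaotic component.
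\end{abstract}

\section{Introduction}

The spectra of classically chaotic systems are expected to follow random matrix theory when the eigenfunctions are extended, and Poisson statistics when they are strongly localized. The quantum kicked rotator is the standard model for the passage between the two \cite{Izr}. Manos and Robnik \cite{MR1,MR2} examined it numerically for $K\ge7$. They found that the spacings follow the Brody distribution more closely than Izrailev's. They also found that the localization measure obeys a scaling law, with a scatter that seems to decrease as the matrices grow.

Rigorous work has concerned localization itself, proved for small kicks in \cite{Bou} and for a nearest-neighbour tangent model at all couplings in \cite{SW}, or else random band matrices \cite{FZ,GR}. Here we test the two laws on the deterministic matrix of \cite{MR1} and prove that both fail in the semiclassical limit (Theorems \ref{t1} and \ref{t2}).

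The physical mechanisms are known. Berry and Robnik \cite{BR} predicted that islands remove level repulsion, assuming independent regular and chaotic spectra. Heuristic and numerical studies indicate that accelerator modes decay only by tunnelling \cite{HOA}, enlarge the localization length \cite{IFZ} and produce extended states \cite{HKOS}. The islands at $K=7$ were noticed in \cite{MR2}. To our knowledge none of these effects had been proved for the rotator. Our proofs build on KAM quasimodes \cite{CdV,Laz}. Level velocities were used in \cite{Has,Gom} to disprove forms of quantum ergodicity, and parameter averaging was applied to pair correlations in \cite{Zel}. A count of forced level crossings takes the place of the independence assumption.

\section{The kicked rotator model and its accelerator islands}

We fix $K,\Delta>0$ and put
\[
\hbar=\tau,\qquad P=\hbar n,\qquad k=K/\hbar+w,\qquad 0\le w\le\Delta .
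\]
Varying $w$ gives an ensemble of matrices with slightly different $k$, as is customary in the numerical work. On $L^2(\mathbb T)=\ell^2(\mathbb Z)$ let
\[
\hat G=e^{i\tau\hat n^2/4},\qquad \hat B=e^{-ik\cos\theta},\qquad \hat U=\hat G^2\hat B .
\]
The finite model \cite{Izr,MR1} is $GBG$. Here $G$ is the restriction of $\hat G$ to $1\le n\le N$ and, with $L=2N+1$ and $\theta_l=2\pi l/L$,
\[
B_{nm}=\frac1L\sum_{l=1}^{L}\big[\cos((n-m)\theta_l)-\cos((n+m)\theta_l)\big]e^{-ik\cos\theta_l}.
\]
We use the conjugate matrix $U=G^2B$, which has the same eigenphases and the same moduli of eigenvector components.

Define the folding map, of norm one from $\ell^1(\mathbb Z)$ to $\mathbb C^N$, by
\[
(\mathcal F\psi)_n=\sum_{a\in\mathbb Z}(\psi_{n+aL}-\psi_{-n+aL}).
\]
Then $\mathcal F\hat B=B\mathcal F$. The model quantizes a map of the torus when
\begin{equation}\label{torus}
\tau=4\pi r/L,\qquad r\in\mathbb N .
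\end{equation}
In that case $e^{i\tau n^2/2}$ is $L$-periodic, and so $\mathcal F\hat U=U\mathcal F$.

For any $\tau$ we have $\|e^{\pm\hat n}\hat Ue^{\mp\hat n}\|\le e^{2k}$. This gives a \emph{tail bound}: after $t\ge1$ kicks, a unit vector supported in an interval has $\ell^1$ norm $O(e^{-kt})$ at distance more than $3kt$ from that interval.

\paragraph{The islands.}
The classical map is
\[
T(\theta,P)=(\theta-P',P'),\qquad P'=P+K\sin\theta .
\]
It is the standard map in the variables $(\theta+\pi,-P)$. It commutes with $z\mapsto-z$ and with $P\mapsto P+2\pi$. An \emph{accelerator orbit} is the orbit of a point $z_0=(\theta_0,P_0)$, of least period $q$ modulo $2\pi$, such that $T^qz_0=z_0+(0,2\pi j)$ with $j\ne0$. By reflection we take $j\ge1$. The return map $R=T^q-(0,2\pi j)$ fixes $z_0$.

Let $\mathcal A$ be the set of $K$ for which some accelerator orbit satisfies:
\begin{enumerate}
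\item[(i)] its multipliers are $e^{\pm i\omega}$, with $\omega$ real and $e^{il\omega}\ne1$ for $1\le l\le4$;
\item[(ii)] its first Birkhoff coefficient (the twist) is nonzero;
\item[(iii)] $d\omega/dK\neq0$.
\end{enumerate}

\begin{lemma}
The set $\mathcal A$ is open, contains $K=7$, and is dense in a half-line $[K_0,\infty)$.
\end{lemma}

\begin{proof}
The three conditions are open. Suppose $\kappa=\sqrt{K^2-4\pi^2}\in(3,4)$, which is true at $K=7$. Take $P_0=0$, $K\sin\theta_0=2\pi$ and $K\cos\theta_0=\kappa$, so that $q=j=1$. The deviation $y=\theta-\theta_0$ obeys
\[
y_{t+1}-2y_t+y_{t-1}=-\kappa y_t+\pi y_t^2+\kappa y_t^3/6+O(y_t^4).
\]
Hence $2-2\cos\omega=\kappa$ and $2\pi/3<\omega<\pi$, which gives (i) and (iii). Now insert $y_t=a\cos\Omega t+a^2(b_0+b_2\cos2\Omega t)+O(a^3)$. We get $b_0=\pi/(2\kappa)$, $b_2=\pi/(2\kappa(\kappa-3))$ and
\[
2-2\cos\Omega=\kappa-a^2\Big[\frac{\pi^2}{\kappa}+\frac{\pi^2}{2\kappa(\kappa-3)}+\frac\kappa8\Big]+\dots
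\]
The bracket is positive, which gives (ii).

For density we use two published results.
\begin{itemize}
\item For large $K$ the standard map has a hyperbolic set conjugate to a full shift, whose number of symbols tends to infinity with $K$. The continuation of any of its periodic points generically unfolds a quadratic homoclinic tangency at a dense set of larger parameters \cite{Dua}.
\item Such an unfolding creates elliptic orbits satisfying (i) and (ii), at parameters converging to that of the tangency. Their periods tend to infinity, and they spend only a bounded number of steps outside a given neighbourhood of the saddle \cite{Dua,MoR}.
\end{itemize}
Only two fixed points on the torus have $\sin\theta=0$. So we can choose a fixed saddle in the hyperbolic set at which the momentum gain $K\sin\theta$ is nonzero. The resulting elliptic orbits then have $j\ne0$ once their period is large.

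It remains to obtain (iii). The trace $2\cos\omega$ is analytic in $K$. If it were constant, the implicit function theorem and compactness of the torus would continue the orbit, with the same trace, down to $K=0$. There every periodic orbit has trace $2$, a contradiction. So (iii) fails only at isolated parameters. \qed
\end{proof}

From now on $K\in\mathcal A$ and the orbit are fixed. The reflected orbit has gain $-j$, so it is a different orbit. We can therefore fix a small disc $\mathcal N$ around $z_0$ such that
\begin{equation}\label{disj}
\text{the $2q$ sets }\pm T^t\overline{\mathcal N},\quad 0\le t<q,\quad\text{are disjoint modulo }2\pi .
\end{equation}
Put $V=\sum_{t=0}^{q-1}\cos\theta\circ T^t$. Its averages will be the level velocities.

\begin{lemma}\label{kam}
There is a family of smooth $R$-invariant circles $\Gamma\subset\mathcal N$ surrounding $z_0$, on which $R$ is smoothly conjugate to a Diophantine rotation, with uniform bounds. The averages $v(\Gamma)$ of $V$ over their invariant measures fill a compact set of positive Lebesgue measure.
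\end{lemma}

\begin{proof}
In Birkhoff coordinates $\zeta=\sqrt{2I}e^{i\varphi}$ we have $R\zeta=e^{i(\omega+bI)}\zeta+O(|\zeta|^4)$ with $b\ne0$. By (i) there is a quadratic polynomial $g$ such that
\[
\tilde V:=V-g\circ R+g=V(z_0)+v_1I+O(|\zeta|^3).
\]
To first order, a change of $K$ composes $R$ with the Hamiltonian flow of $V$. The part $g\circ R-g$ only conjugates $R$, and the cubic remainder does not affect its linearization. Thus $|v_1|=|d\omega/dK|\ne0$.

Put $I=\varepsilon J$ with $1\le J\le2$. Then
\[
R(J,\varphi)=(J,\varphi+\omega+\varepsilon bJ)+O(\varepsilon^{3/2}).
\]
For small $\varepsilon$, the KAM theorem for small twists \cite{Pos,Sha} gives a compact set $\mathcal C$ of positive measure and embeddings $\Phi(J,\cdot)$, $J\in\mathcal C$, with
\[
R\Phi(J,\varphi)=\Phi(J,\varphi+\omega+\varepsilon bJ).
\]
They are uniformly smooth, the frequencies are uniformly Diophantine, and $\Phi-\mathrm{id}\to0$ in Lipschitz norm as $\varepsilon\to0$.

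The functions $V$ and $\tilde V$ have equal averages on these circles. Hence
\[
v(\Gamma_J)-v(\Gamma_{J'})=\varepsilon(v_1+o(1))(J-J'),
\]
uniformly on $\mathcal C$. For a fixed small $\varepsilon$ the map $J\mapsto v(\Gamma_J)$ is bi-Lipschitz, and the claim follows. \qed
\end{proof}

\paragraph{An operator transported with the islands.}
The Weyl quantization on the cylinder is
\[
\Op(a)_{nm}=\frac1{2\pi}\int_0^{2\pi}a\big(\theta,\hbar(n+m)/2\big)e^{-i(n-m)\theta}d\theta .
\]
We write $a^{(m)}(\theta,P)=a(\theta,P-2\pi jm)$. An error $\Oh$ is smaller in norm than every power of $\hbar$. All estimates are uniform in $m$, $w$ and $\Gamma$.

Besides the basic symbol calculus \cite{DS,Zwo} we use three standard facts. In the last two, $f\sim f_0+\hbar f_1+\dots$ is real and equals $1$ outside a small disc.

\begin{itemize}
\item[(S1)] \emph{Egorov's theorem} \cite{Zwo}. If $a$ is bounded with all derivatives, then
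\[
\hat U^{-q}\Op(a^{(m+1)})\hat U^q=\Op(\tilde a^{(m)}),\qquad \tilde a\sim a\circ R+\sum_{\nu\ge1}\hbar^\nu(D_\nu a)\circ R,
\]
with differential operators $D_\nu$ polynomial in $w$. The symbol $\tilde a$ does not depend on $m$. Indeed $\hat G^2$ acts on symbols exactly by $a\mapsto a(\theta-P,P)$, and the action of $\hat B$ commutes with translations of $P$.

\item[(S2)] \emph{Functional calculus} \cite{DS}. For smooth $\eta$, the operator $\eta(\Op f)$ has symbol
\begin{equation}\label{fc}
\eta(f_0)+\sum_{\nu\ge1}\hbar^\nu\sum_{l=1}^{2\nu}d_{\nu l}[f]\,\eta^{(l)}(f_0).
\end{equation}
The $d_{\nu l}$ are universal polynomials in $f_0,\dots,f_\nu$ and their derivatives. At order $\nu$, the function $f_\nu$ occurs only in the term $f_\nu\eta'(f_0)$. If $\eta$ vanishes near $1$, the trace is given asymptotically by integrating (\ref{fc}) against $d\theta\,dP/2\pi\hbar$. The expansion remains valid for $\eta(\hbar^{-1/4}\,\cdot)$ \cite{Kus}.

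\item[(S3)] \emph{Bohr--Sommerfeld rule} \cite{HR}. If $f_0^{-1}(0)$ is a single regular closed curve, the spectrum of $\Op f$ near $0$ consists of simple eigenvalues with spacings $\asymp\hbar$. One of them is $O(\hbar)$.
\end{itemize}

Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$, with $\chi(E)=(1-E)/2$ near $0$.

\begin{lemma}\label{Q}
Let $\Gamma$ be a circle of Lemma \ref{kam}, bounding the closed disc $\mathcal D$. There is a real symbol $f\sim\sum\hbar^\nu f_\nu$, smooth in $w$ and equal to $1$ outside $\mathcal N$, with the following properties. The function $f_0$ is independent of $w$, negative inside $\Gamma$ and positive outside, and $df_0\ne0$ on $\Gamma$. The operators $F_m=\Op(f^{(m)})$ and $Q_m=\chi(\hbar^{-1/4}F_m)$ satisfy
\begin{equation}\label{transport}
\hat U^qQ_m\hat U^{-q}=Q_{m+1}+\Oh,\qquad \tr Q_m=\frac{|\mathcal D|+o(1)}{2\pi\hbar},
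\end{equation}
and $Q_m$ is microlocalized in $\mathcal D+(0,2\pi jm)$.
\end{lemma}

\begin{proof}
Call a function \emph{flat} if it vanishes to infinite order on $\Gamma$. The Birkhoff normal form at a Diophantine circle gives symplectic coordinates $(I,\varphi)$ near $\Gamma=\{I=0\}$, with $I<0$ inside, in which $R(I,\varphi)=(I,\varphi+\Omega(I))$ up to flat terms. Let $u$ be smooth, with $\varphi$-average $\bar u(I)$. Then
\begin{equation}\label{coh}
u=\bar u(I)+g\circ R-g+\text{flat}
\end{equation}
has a smooth solution $g$. Indeed, each power of $I$ gives a difference equation over a Diophantine rotation with right side of mean zero, and Borel's lemma sums the solutions.

Take $f_0=I$ near $\Gamma$ and extend it as in the statement. With $\tilde f$ as in (S1), we choose the $f_\nu$ so that every $\tilde f_\nu-f_\nu$ is flat. This holds for $\nu=0$. Suppose it holds below order $\nu$. Set $f_\nu=0$ provisionally and let $u=\tilde f_\nu$. By (\ref{coh}), it suffices to show that $\bar u$ is flat, for then we may take $f_\nu=-g$, cut off away from $\Gamma$.

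Let $\eta'$ be supported near $0$, with $\eta=0$ to the right of its support. The operators $\Op\tilde f$ and $\Op f^{(1)}$ are unitarily equivalent. The integrals of (\ref{fc}) are invariant under translation, so they agree for $f$ and $\tilde f$ at every order. At order $\nu$ the integral for $f$ is $\int\eta'(E)\sigma[f](E)\,dE$, where
\[
\sigma[f](E)=\sum_{l=1}^{2\nu}(-\partial_E)^{l-1}\oint_{f_0=E}d_{\nu l}[f]\,\frac{ds}{|\nabla f_0|}.
\]
Since $\eta'$ is arbitrary, $\sigma[\tilde f]=\sigma[f]$ near $0$. On the other hand, the induction hypothesis gives
\[
\sigma[\tilde f](E)-\sigma[f](E)=2\pi\bar u(E)+O(E^\infty).
\]
So $\bar u$ is flat and the induction closes. Borel summation gives $f$. The bounds at each step depend only on the uniform bounds of Lemma \ref{kam}.

Now compare (\ref{fc}) for $f$ and $\tilde f$, with $\eta=\chi(\hbar^{-1/4}\,\cdot)$. Where $|f_0|\le2\hbar^{1/4}$, flatness makes corresponding terms differ by $\Oh$, with all derivatives. Elsewhere $f_0$ and $\tilde f_0=f_0\circ R$ have the same sign, because $R\mathcal D=\mathcal D$, and both exceed $\hbar^{1/4}$ in modulus. There the terms coincide. This proves the first formula of (\ref{transport}). The other claims are read off from (S2). \qed
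\end{proof}

The $m$-th \emph{cell} is the set of $n$ with $|\hbar n-P_0-2\pi jm|<\pi$. We write $\Pi_m$ for the projection onto it. The cells are disjoint, and $Q_m=\Pi_mQ_m\Pi_m+\Oh$.

\section{Intermediate statistics and the absence of level repulsion}

The Brody and Izrailev densities compared in \cite{MR1} are
\[
P_{\rm BR}(s)=C_1s^\beta e^{-C_2s^{\beta+1}},\qquad
P_{\rm IZ}(s)=C_3s^\beta e^{-\beta\pi^2s^2/16-C_4s},
\]
with constants fixed by unit mass and unit mean. Both cumulative distributions are $O(s^{1+\beta})$ at the origin. The intermediate regime is that of a fixed ratio
\[
\Lambda=l_\infty/N,\qquad l_\infty=D_{cl}(K)/2\hbar^2,
\]
where $D_{cl}$ is the diffusion constant used in \cite{MR1}. Thus $N\asymp\hbar^{-2}$. The fits in this regime give $0<\beta<1$.

Let $W_w(s)$ be the fraction of the $N$ nearest-neighbour spacings of the eigenphases of $U$ that are at most $2\pi s/N$. Put $W(s)=\Delta^{-1}\int_0^\Delta W_w(s)\,dw$.

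\begin{theorem}\label{t1}
Let $K\in\mathcal A$, for example $K=7$, and let $\Delta>0$ and $A\ge3$. There is $c>0$ such that, whenever (\ref{torus}) holds, $\hbar$ is small enough and $A^{-1}\hbar^{-2}\le N\le\hbar^{-A}$,
\[
W(s)\ge cs\qquad\text{for all }\ \hbar^A\le s\le1 .
\]
In particular, at any fixed $\Lambda\in(0,\infty)$, no semiclassical limit of the spacing distribution is a Brody or Izrailev distribution with $\beta>0$.
\end{theorem}

The theorem includes coprime $r$ and $L$, so the small spacings are not due to a translation symmetry. To prove it we attach an equally spaced sequence of levels to each circle, and then show that these sequences must cross. Put $M=2r/\gcd(2r,j)$. Then $M\asymp\hbar N$, so $M\hbar$ is bounded below and $M$ is at most a power of $1/\hbar$.

\begin{lemma}\label{ladder}
Assume the hypotheses of Theorem \ref{t1}. For each circle $\Gamma$ there is a real $C^1$ function $x$ on $[0,\Delta]$ with
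\begin{equation}\label{vel}
2\pi x'(w)=M\big(v(\Gamma)+O(\hbar)\big),
\end{equation}
such that $U$ has an eigenvalue within $\Oh$ of $e^{-i\lambda}$ for each
\[
\lambda=2\pi(x(w)+l)/(qM),\qquad l\in\mathbb Z .
\]
\end{lemma}

\begin{proof}
\emph{The phase after one circuit.} By (S3), $F_0$ has a simple eigenvalue $E=O(\hbar)$ with unit eigenvector $\phi$. The gaps are $\asymp\hbar$ and $\partial_wF_0=O(\hbar)$. So $E$ and $\phi$ continue smoothly over $[0,\Delta]$, with $E=O(\hbar)$ and $\partial_w\phi=O(1)$.

Let $\phi_m=\hat U^{qm}\phi$ and $\chi_E=\chi(\hbar^{-1/4}E)=\frac12+o(1)$. By (\ref{transport}),
\[
(Q_m-\chi_E)\phi_m=\Oh,\qquad 0\le m\le M .
\]
In particular $\phi_m$ is microlocalized in $\mathcal D+(0,2\pi jm)$. The shape of $\chi$ gives $|E'-E|\le C|\chi(\hbar^{-1/4}E')-\chi_E|$ for bounded $E'$. Hence
\begin{equation}\label{Fm}
(F_m-E)\phi_m=\Oh .
\end{equation}
Let $S$ be the shift by $2\pi jM/\hbar$ sites, which is an integer multiple of $L$. Then $F_M=SF_0S^{-1}$. Put $\mathcal U=S^{-1}\hat U^{qM}$. By (\ref{Fm}) and the spectral gap,
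\[
\mathcal U\phi=Z\phi+\Oh,\qquad Z=\langle\phi,\mathcal U\phi\rangle,\qquad |Z|=1+\Oh .
\]
Define $x$ continuously by $Z=|Z|e^{-2\pi ix}$.

\emph{The velocity.} We differentiate $Z$, using $\partial_w\hat U=-i\hat U\cos\theta$. The two terms containing $\partial_w\phi$ add up to $Z\,\partial_w\|\phi\|^2+\Oh=\Oh$. Egorov's theorem, applied over at most $q$ steps, then gives
\[
2\pi x'=\sum_{m=0}^{M-1}\big(\langle\phi_m,\Op(V)\phi_m\rangle+O(\hbar)\big).
\]
By (\ref{coh}) we can write $V=v(\Gamma)+g\circ R-g+uf_0$, with $g$ and $u$ bounded with all derivatives. Note that $V^{(m)}=V$, and that $F_m\phi_m=O(\hbar)$ by (\ref{Fm}). Put $\gamma_m=\langle\phi_m,\Op(g^{(m)})\phi_m\rangle$. Then (S1) yields
\[
\langle\phi_m,\Op(V)\phi_m\rangle=v(\Gamma)+\gamma_{m+1}-\gamma_m+O(\hbar).
\]
The sum telescopes, and $\gamma_M-\gamma_0=O(1)=O(M\hbar)$. This proves (\ref{vel}).

\emph{The eigenvalues.} Replace $\phi$ by $\Pi_0\phi=\phi+\Oh$ and set
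\[
\Psi=\sum_{t=0}^{qM-1}e^{i\lambda t}\hat U^t\phi .
\]
Then $(\hat U-e^{-i\lambda})\Psi=e^{-i\lambda}(S\phi-\phi)+\Oh$. By the tail bound only polynomially many sites matter, so the error is $\Oh$ in $\ell^1$ as well. Since $\mathcal FS=\mathcal F$, we obtain
\[
(U-e^{-i\lambda})\mathcal F\Psi=\Oh .
\]
The vector $\hat U^t\phi$ is microlocalized in $T^t\mathcal D$. By (\ref{disj}) and the choice of $M$, the sets $\pm T^t\mathcal D$, $0\le t<qM$, are uniformly separated modulo the momentum period $4\pi r$. Hence $\|\mathcal F\Psi\|^2=qM+\Oh$. As $U$ is unitary, it has the asserted eigenvalue. \qed
\end{proof}

\begin{proof}[of Theorem \ref{t1}]
\emph{Two groups of levels.} By Lemma \ref{kam}, the values $v(\Gamma)$ contain two compact sets of positive measure, one strictly above the other. We call them fast and slow. A maximal $\epsilon$-separated subset of a set of measure $m$ has at least $m/(2\epsilon)$ points. So for any fixed $C_0$ we can choose in each set $n_0=\lfloor c_0/\hbar\rfloor$ circles whose values $v$ are $C_0\hbar$-separated. Here $c_0>0$ is fixed, and small enough that $qMn_0\le N$.

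Regard the corresponding functions $x_i(w)$ as points moving on $\mathbb R/\mathbb Z$. Take $C_0$ large. Then (\ref{vel}) and the lower bound on $M\hbar$ give, for $i\ne i'$ in the same group, a number $\alpha$ with
\[
\alpha\le|x_i'-x_{i'}'|\le1.1\,\alpha\ \text{ on }[0,\Delta],\qquad \alpha\Delta\ge10 .
\]
Thus $x_i-x_{i'}$ takes each value modulo $1$ at most $1.1\,\alpha\Delta+1$ times. For uniformly distributed $w$, its density on $\mathbb R/\mathbb Z$ is therefore at most $1.2$.

Let $(y,w)$ be uniform in $\mathbb R/\mathbb Z\times[0,\Delta]$ and put $\rho=10/n_0$. Let $X$ count the points of one group in $[y,y+\rho]$. Then $\mathbb EX=10$ and $\mathbb EX(X-1)\le1.2(n_0\rho)^2=120$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cover}
\mathbb P(X\ge1)\ge(\mathbb EX)^2/\mathbb EX^2\ge10/13 .
\end{equation}

\emph{Forced crossings.} There are constants $a,b>0$ such that all speeds are at most $bM$, and each fast point gains on each slow point at a rate of at least $aM$. Put $\delta=3\rho/(aM)$, which tends to $0$. By (\ref{cover}), the following hold together with probability at least $7/13-\delta/\Delta>1/2$:
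\begin{itemize}
\item a fast point lies in $[y,y+\rho]$;
\item a slow point lies in $[y+2\rho,y+3\rho]$;
\item $w\le\Delta-\delta$.
\end{itemize}
These two points meet during $[w,w+\delta]$. Throughout that range they stay within $C\rho$ of $y$, where $C=3+3b/a$.

Put $\sigma=qMs/(2N)$, so that $\sigma<\rho$. Before the points meet, their distance lies in $[\sigma/2,\sigma]$ on a parameter interval of length at least $\sigma/(4bM)$. Let $Y$ be the set of $(y,w)$ for which two points within $C\rho$ of $y$ have their distance in $[\sigma/2,\sigma]$. We have shown that
\[
\int_w^{w+\delta}1_Y(y,w')\,dw'\ge\frac{\sigma}{4bM}
\]
on an event of probability at least $1/2$. Fubini's theorem gives $\delta\,\mathbb P(Y)\ge\sigma/(8bM)$, that is,
\begin{equation}\label{low}
\mathbb P(Y)\ge\frac{a\sigma}{24\,b\rho}.
\end{equation}

\emph{The true spacings.} Let $\xi$ be a uniform phase. Then $y=qM\xi/2\pi$ is uniform modulo $1$. If $(y,w)\in Y$, two of the phases $\lambda$ of Lemma \ref{ladder} lie within $2\pi C\rho/(qM)$ of $\xi$. Their distance is between $s/4$ and $s/2$ mean spacings.

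Since $s/N\ge\hbar^{2A}$, this distance dominates the errors $\Oh$. So $U$ has two distinct eigenphases within $4\pi C\rho/(qM)$ of $\xi$, at most $s$ mean spacings apart. Whatever other levels lie between them, a nearest-neighbour spacing of at most that size starts in this arc. There are $NW_w(s)$ such spacings on the whole circle, so
\[
\mathbb P(Y)\le NW(s)\,\frac{4C\rho}{qM}.
\]
Together with (\ref{low}) this gives
\[
W(s)\ge\frac{a}{192\,bC}\Big(\frac{qM}{\rho N}\Big)^2s .
\]
As $M\asymp\hbar N$ and $\rho\asymp\hbar$, the coefficient is bounded below. \qed
\end{proof}

The effect is also present in single matrices. Since $W_w\le1$, for each $s$ in the stated range we have $W_w(s)\ge cs/2$ on a set of $w$ of relative measure at least $cs/2$.

\section{Scaling laws and the entropy localization length}

For a unit eigenvector $\psi$ let $\mathscr H(\psi)=-\sum_n|\psi_n|^2\ln|\psi_n|^2$. Brackets denote the average over an orthonormal eigenbasis. The localization measure of \cite{Izr,MR1} is
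\[
\beta_{\rm loc}=d/N,\qquad d=N\exp\big(\langle\mathscr H\rangle-\mathscr H_N^{GOE}\big),
\]
where $\mathscr H_N^{GOE}\le\ln N$ is the mean entropy of a GOE eigenvector. The scaling law of \cite{MR1} reads
\begin{equation}\label{law}
\beta_{\rm loc}=\frac{\gamma\Lambda}{1+\gamma\Lambda},\qquad\gamma\approx4.2 .
\end{equation}
It implies $d\le\gamma l_\infty=O(k^2)$ for every $N$. The next theorem needs neither (\ref{torus}) nor an average over $w$.

\begin{theorem}\label{t2}
Let $K\in\mathcal A$, for example $K=7$. There are $\mu,c>0$ such that the following holds for every $A>1$, all sufficiently small $\hbar$, all $w\in[0,\Delta]$, all $N\ge k/c$ and every orthonormal eigenbasis of $U$.
\begin{enumerate}
\item[(a)] The entropy localization length satisfies $d\ge c\,\min(N/k,\,k^A)^\mu$.
\item[(b)] If $N\le k^A$, at least $\mu N/2$ eigenvectors extend over the whole system: they satisfy $\sum_{n\in\mathcal I}|\psi_n|^2\ge c|\mathcal I|/N$ for every interval $\mathcal I\subset[1,N]$ of length at least $k/c$.
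\end{enumerate}
\end{theorem}

\begin{proof}
Fix one circle $\Gamma$ and replace $Q_m$ by $\Pi_mQ_m\Pi_m$. Then $0\le Q_m\le\Pi_m$, and (\ref{transport}) still holds. Keep the cells in $[1,N]$ at distance more than $3qk$ from both ends. They are consecutive, and for small $c$ their number is
\[
M'=\frac{\hbar N}{2\pi j}-O(1)\ge\frac{\hbar N}{4\pi j}.
\]
By the tail bound, $U^q$ and $\hat U^q$ agree up to $\Oh$ on vectors supported in one of these cells, uniformly in $N$. So (\ref{transport}) holds there with $U$ in place of $\hat U$.

For an eigenvector $\psi$ put $p_m=\langle\psi,Q_m\psi\rangle$ and $p=\sum_mp_m$. Then
\begin{equation}\label{pm}
0\le p_m\le\|\Pi_m\psi\|^2,\qquad p\le1,\qquad p_{m+1}-p_m=\Oh .
\end{equation}
Summing over the eigenbasis gives
\begin{equation}\label{mean}
\langle p\rangle=\frac1N\sum_m\tr Q_m\ge\mu:=\frac{|\mathcal D|}{10\pi^2j}.
\end{equation}

Let $\ell=\min(M',\lceil k^A\rceil)$, which is at least $2$. Each cell belongs to a run of $\ell$ consecutive cells, so (\ref{pm}) gives $p_m\le1/\ell+\ell\,\Oh\le2/\ell$.

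Group the sites into the kept cells and their common complement. This does not increase the entropy. The resulting distribution is a mixture that contains $(p_m/p)_m$ with weight $p$. Entropy is concave and nonnegative, so
\[
\mathscr H(\psi)\ge\sum_mp_m\ln\frac p{p_m}\ge p\ln\frac{p\ell}2\ge p\ln\frac\ell2-\frac1e .
\]
By (\ref{mean}), $d\ge e^{\langle\mathscr H\rangle}\ge e^{-1/e}(\ell/2)^\mu$. This proves (a).

By (\ref{mean}) and $p\le1$, at least $\mu N/2$ eigenvectors have $p\ge\mu/2$. If $N\le k^A$, then (\ref{pm}) gives $p_m=p/M'+\Oh\ge\mu/(4M')$ for these vectors, in every kept cell. An interval as in (b) contains at least a fixed multiple of $M'|\mathcal I|/N$ kept cells. This proves (b). \qed
\end{proof}

For any $\alpha>1$, part (a) gives
\[
d\ge ck^\alpha\qquad\text{whenever }N\ge k^{1+\alpha/\mu}\text{ and }k\text{ is large}.
\]
So the ratio of the two sides of (\ref{law}) exceeds any prescribed power of $k$, already for matrices of polynomial size. The same applies if $l_\infty$ is replaced by another power of $k$, as in the anomalous-diffusion version of the law in \cite{MR2}. Part (b) applies in particular at every fixed $\Lambda$, however small.

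\section{Summary}

At $K=7$, and for an open dense set of large $K$, the two empirical laws of \cite{MR1} do not survive the semiclassical limit. The torus model has no level repulsion at any fixed $\Lambda$, down to spacings of any power of $\hbar$. For every period, a positive fraction of the eigenfunctions extends over systems of any polynomial size, and the entropy localization length is bounded by no power of $k$.

These statements are asymptotic. The islands at $K=7$ occupy about $0.016\%$ of phase space \cite{MR2}, so our constants are very small, and there is no conflict with the quality of the fits at $k=30$. Theorem \ref{t1} uses the torus condition and does not identify the limiting spacing distribution. Theorem \ref{t2} refutes (\ref{law}) in relative terms as $\Lambda\to0$ and does not compute $\beta_{\rm loc}$ at fixed $\Lambda$. We make no claim about the chaotic levels after the island levels have been removed.

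\end{document}
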